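\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,xcolor,ytableau,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\emp}{\varnothing}
\newcommand{\ED}{\mathcal{E}}
\newcommand{\EDS}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\SIT}{SIT}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}

\begin{document}

\title{Hook formulas for increasing tableaux via peaks and valleys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the multivariate $K$-theoretic
Naruse hook-length formula of Morales, Pak and Panova, which equates a
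weighted sum over standard increasing tableaux of skew shape with a sum over
generalized excited diagrams. We obtain the underlying Pieri rule by sorting
set-valued tableaux once by their smallest entries and once by their largest
entries. The two resulting sums agree term by term, by a telescoping
product of hooks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
A formula and its proof need not be made of the same material. The hook
formulas for skew shapes can be stated with nothing but squares in a grid,
yet they were found in equivariant Schubert calculus, and the proofs of their
most general forms still depend on it.

This paper starts from a more modest fact: a Young diagram is the disjoint
union of the hooks on its main diagonal. Every excited diagram has its own
version of this fact, in which some hooks are counted negatively. Nothing
else about hooks is needed to prove the $K$-theoretic hook formula.

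\subsection{Straight and skew shapes}\label{ss:intro-skew}
Let $\mu\subseteq\la$ be partitions, and let $h(u)$ be the hook length of a
cell $u$ in~$\la$. The \emph{Naruse hook-length formula}~\cite{Nar} counts
standard Young tableaux of shape $\la/\mu$:
\begin{equation}\label{eq:NHLF}\tag{NHLF}
|\SYT(\la/\mu)| \ = \ |\la/\mu|!\sum_{D\in\ED(\la/\mu)}\
\prod_{u\in\la\setminus D}\frac1{h(u)}\,.
\end{equation}
Here $\ED(\la/\mu)$ is the set of \emph{excited diagrams}. The case
$\mu=\emp$ is the classical formula of Frame, Robinson and Thrall~\cite{FRT}.

Morales, Pak and Panova~\cite{MPP4} deformed~\eqref{eq:NHLF} by enlarging
the index sets on both sides. On the right they use the set $\EDS(\la/\mu)$
of \emph{generalized excited diagrams}, defined in~\S\ref{ss:excited-def}.
On the left they use the set $\SIT(\la/\mu)$ of \emph{standard increasing
tableaux}. These are the fillings $T$ of $\la/\mu$ that increase strictly
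along rows and columns, and whose set of entries is $\{1,\dots,m(T)\}$ for
some $m(T)$. Write $T_{\ge k}$ for the set of cells with entries at
least~$k$, and $\nu(T_{<k})$ for the partition $\la\setminus T_{\ge k}$. In
particular, $\nu(T_{<1})=\mu$. Their main theorem is the following identity
of rational functions in $\beta,y_1,y_2,\dots$

\begin{thm}[{Multivariate K-NHLF, \cite[Thm.~6.5]{MPP4}}]\label{t:main}
Let $d\ge1$, and let $\mu\subseteq\la$ be partitions with $\ell(\la)\le d$.
Then:
\begin{equation}\label{eq:main}
\begin{aligned}
&\sum_{T\in\SIT(\la/\mu)}\ \prod_{k=1}^{m(T)}
\left(\left[\prod_{i=1}^d
\frac{1+\beta y_{\nu_i(T_{<k})+d-i+1}}{1+\beta y_{\la_i+d-i+1}}\right]-1
\right)^{-1}\\
&\qquad=\ \sum_{D\in\EDS(\la/\mu)}\beta^{|D|-|\la|}
\prod_{(i,j)\in\la\setminus D}
\frac{1+\beta y_{\la_i+d-i+1}}{y_{d+j-\la'_j}-y_{\la_i+d-i+1}}\,.
\end{aligned}
\end{equation}
\end{thm}

We prove it in an equivalent form with one variable $z_c$ for each diagonal.
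For a set $A$ of cells, put
\[
z(A)\ :=\prod_{(i,j)\in A\cap\la}z_{j-i}\,,
\]
and let $H(u)$ denote the hook of~$u$.

\begin{thm}\label{t:content}
For all partitions $\mu\subseteq\la$, we have:
\begin{equation}\label{eq:z}\tag{$z$-K-NHLF}
\sum_{T\in\SIT(\la/\mu)}\ \prod_{k=1}^{m(T)}\frac1{z(T_{\ge k})-1}
\ =\ \sum_{D\in\EDS(\la/\mu)}\ \prod_{u\in\la\setminus D}
\frac1{z(H(u))-1}\,.
\end{equation}
\end{thm}

\subsection{Motivation and background}
The proof in~\cite{MPP4} evaluates a factorial Grothendieck polynomial in
two ways. It relies on McNamara's vanishing theorem and Pieri
rule~\cite{McN}, the Graham--Kreiman localization formula~\cite{GK}, and the
Lenart--Postnikov Chevalley formula~\cite{LP}. A reciprocal form of
Theorem~\ref{t:content} was proved earlier by Naruse and Okada~\cite{NO},
also by equivariant $K$-theory. In one variable, that form was obtained
in~\cite{MPP1} from the Hillman--Grassl correspondence
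(see~\S\ref{ss:finrem-NO}).

Several elementary proofs are known for the limiting case~\eqref{eq:NHLF}.
The one in~\cite{MPP2} reduces it to border strips by the Lascoux--Pragacz
determinant. Konvalinka~\cite{Kon} proves a Pieri rule by repeated bumping
in bicolored tableaux. For the multivariate version of~\eqref{eq:NHLF},
Grinberg, Korniichuk, Molokanov and Khomych~\cite{GKMK} use flagged
Jacobi--Trudi determinants. Panova and Petrov~\cite{PP} give one proof by
contour integrals and another by the Yang--Baxter equation.

The proof below covers the full $K$-theoretic statement and uses none of
these tools. It starts from the definition of the excited moves and invokes
no outside result.

\subsection{Proof ideas}
As in most earlier proofs, it suffices to show that the sum over diagrams
satisfies a Pieri rule. We encode the diagrams by set-valued tableaux. We
sort the tableaux on one side of the rule by their smallest entries, and
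those on the other side by their largest entries. Both sides become sums
over the same set, that of ordinary excited diagrams. The term of a diagram
carries the hooks at its \emph{valleys} on the first side, and the hooks at
its \emph{peaks} on the second. The ratio of these two products telescopes
to $z(\la/\mu)$, which is the factor in the Pieri rule.

The encoding and the sorting have precedents, listed
in~\S\ref{ss:finrem-credit}. The step that we believe to be new is this
term-by-term comparison.

\subsection{Paper structure}
Section~\ref{s:Young} sets up notation and shows that the two theorems are
equivalent. Section~\ref{s:excited} gives the encoding, with a proof.
Section~\ref{s:skew} contains the main argument, and Section~\ref{s:finrem}
collects credits and questions.

\section{Young diagrams and hooks}\label{s:Young}

\subsection{Basic notation}
A \emph{cell} is a pair $(i,j)$ of positive integers, drawn in row $i$ and
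column~$j$. Cells are ordered coordinatewise, so that partitions are the
finite order ideals. The \emph{content} of $(i,j)$ is $j-i$. Two cells whose
contents differ by at most~$1$ are comparable. For $u=(i,j)$ and an integer
$r\ge0$ we write
\[
u+r\ :=\ (i+r,\,j+r),
\]
and we shift sets of cells in the same way.

For a partition $\kappa$, let $\overline\kappa$ be the infinite set of cells
not in~$\kappa$. Let $\Add(\kappa)$ be the set of minimal cells of
$\overline\kappa$, and let $\Rem(\kappa)$ be the set of maximal cells
of~$\kappa$. These are the \emph{addable} and the \emph{removable} cells.

\subsection{Hook monomials}
The partition $\la$ is fixed from now on. For any cell $u$, let
$Q(u):=\{v: v\ge u\}$ be its quadrant. We take the hook
$H(u):=Q(u)\setminus Q(u+1)$ to be infinite. This is harmless, since $z(A)$
depends only on $A\cap\la$. Put
\begin{equation}\label{eq:eta}
p(u):=z(Q(u)),\qquad \eta(u):=z(H(u))=\frac{p(u)}{p(u+1)}\,.
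\end{equation}
Note that $p(u)=\eta(u)=1$ for $u\notin\la$. In every infinite product
below, all but finitely many factors are equal to~$1$.

\subsection{Change of variables}\label{ss:Young-change}
Let $t_k:=1+\beta y_k$, and substitute $z_c=t_{d+c}/t_{d+c+1}$ for
$c\ge1-d$. These ratios are algebraically independent, and
$z_az_{a+1}\cdots z_b=t_{d+a}/t_{d+b+1}$.

Row $i$ of a skew shape $\la/\nu$ has contents $\nu_i-i+1,\dots,\la_i-i$.
The hook of $(i,j)$ in $\la$ has contents $j-\la'_j,\dots,\la_i-i$, each
occurring once. Therefore
\[
z(\la/\nu)=\prod_{i=1}^d
\frac{1+\beta y_{\nu_i+d-i+1}}{1+\beta y_{\la_i+d-i+1}}\,,
\qquad
\frac1{\eta(i,j)-1}=\frac1\beta\cdot
\frac{1+\beta y_{\la_i+d-i+1}}{y_{d+j-\la'_j}-y_{\la_i+d-i+1}}\,.
\]
So the substitution turns~\eqref{eq:z} into~\eqref{eq:main}, term by term.

\section{Generalized excited diagrams}\label{s:excited}

\subsection{Definitions}\label{ss:excited-def}
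Let $D\subseteq\la$. A cell $x=(i,j)\in D$ is \emph{active} if the cells
$(i,j+1)$, $(i+1,j)$ and $(i+1,j+1)$ all lie in $\la\setminus D$. At an
active cell~$x$, a \emph{type~I move} replaces $x$ by $x+1$, and a
\emph{type~II move} adds $x+1$ and keeps~$x$. The set $\EDS(\la/\mu)$
consists of the diagrams that can be reached from $\mu$ by such
moves~\cite{GK,IN2}. The set $\ED(\la/\mu)$ consists of those that can be
reached by type~I moves alone~\cite{IN1,Kre}.

\subsection{Set-valued tableaux}
We record how far each cell of $\mu$ and its copies have moved. For
$\mu\subseteq\la$, let $\cS(\mu)$ be the set of fillings $S$ of $\mu$ by
nonempty sets of nonnegative integers, such that
\begin{enumerate}
\item[(S1)] $\max S(u)\le\min S(v)$ for all $u<v$ in $\mu$,
\item[(S2)] $u+r\in\la$ for all $u\in\mu$ and $r\in S(u)$.
\end{enumerate}
An entry $r\in S(u)$ \emph{marks} the cell $u+r$, and we call $u$ the
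\emph{origin} of that cell. Let $D(S)$ be the set of marked cells. By~(S1),
\begin{equation}\label{eq:order}
\text{if $x$ has origin $u$, \ $y$ has origin $v$, \ and $u<v$, \ then $x<y$.}
\end{equation}
Since cells of equal content are comparable, no cell is marked twice.

The next lemma is known (see~\S\ref{ss:finrem-credit}). We prove it to keep
the paper self-contained.

\begin{lemma}\label{l:encode}
The map $S\mapsto D(S)$ is a bijection from $\cS(\mu)$ to $\EDS(\la/\mu)$.
\end{lemma}

\begin{proof}
Let $O$ be the tableau with $O(u)=\{0\}$ for all $u\in\mu$, so that
$D(O)=\mu$.

\smallskip
\emph{Every diagram in $\EDS(\la/\mu)$ has the form $D(S)$.}
Suppose that $r\in S(u)$ and that $u+r$ is active in $D(S)$. If $v\in\mu$ is
the right or lower neighbor of~$u$, then $v+r\notin D(S)$. So
$r\notin S(v)$, and (S1) gives $\min S(v)\ge r+1$. Hence we stay in
$\cS(\mu)$ when we insert $r+1$ into $S(u)$, whether we delete $r$ or
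keep it. These two operations realize the two moves at $u+r$.

\smallskip
\emph{Every $D(S)$ lies in $\EDS(\la/\mu)$.}
We use induction on the sum of the entries, and may assume $S\ne O$. Let $u$
be a minimal cell with $S(u)\neq\{0\}$, and let $r$ be the least positive
element of $S(u)$. Replace $S(u)$ by $(S(u)\setminus\{r\})\cup\{r-1\}$. This
gives a tableau $S'\in\cS(\mu)$ with a smaller sum. With $x:=u+(r-1)$, we
have $D(S')=(D(S)\setminus\{x+1\})\cup\{x\}$. It suffices to show that $x$
is active in $D(S')$, since one of the two moves at $x$ then gives $D(S)$.

Let $y$ be the right or lower neighbor of~$x$. Then $x<y<x+1$, so $y\in\la$.
Suppose that $y$ is marked in~$S$, with origin~$v$. The contents of $u$ and
$v$ differ by~$1$, so these cells are comparable. If $v>u$, then $y>x+1$
by~\eqref{eq:order}. If $v<u$, then $S(v)=\{0\}$ and $y=v<u\le x$. Both are
impossible, so $x$ is active.

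\smallskip
\emph{The map is injective.}
Suppose that $D(S)=D(S')$ and $S\ne S'$. Take a minimal cell $x$ whose
origins $u$ in $S$ and $u'$ in $S'$ are different, say $u<u'$. As $u$ and
$u'$ have equal content, the right neighbor $v$ of $u$ satisfies $u<v<u'$,
and so $v\in\mu$. Let $y$ be a cell with origin $v$ in~$S'$. Then $y<x$
by~\eqref{eq:order}. By minimality, $y$ has origin $v$ in $S$ as well, and
now~\eqref{eq:order} gives $x<y$, a contradiction.
\end{proof}

\section{Hook formula for skew shapes}\label{s:skew}

\subsection{Peaks and valleys}
Let $\cR(\mu)\subseteq\cS(\mu)$ be the set of tableaux with one entry in
each cell, which we view as integer-valued functions. They encode the
ordinary excited diagrams. For $R\in\cR(\mu)$, the sets
\[
R_r\ :=\ \{u\in\mu\,:\,R(u)\le r\}
\]
are partitions, with $\emp=R_{-1}\subseteq R_0\subseteq R_1\subseteq\cdots$.
For $r\ge0$, we call $u+r$ a \emph{peak} of $R$ if $u\in\Add(R_r)$, and we
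call $u+r+1$ a \emph{valley} of $R$ if $u\in\Rem(R_r)$. Multiplying their
hook monomials, we define
\[
P(R):=\prod_{r\ge0}\ \prod_{u\in\Add(R_r)}\eta(u+r),
\qquad
V(R):=\prod_{r\ge0}\ \prod_{u\in\Rem(R_r)}\eta(u+r+1).
\]

\begin{lemma}[Hook identity]\label{l:hook}
For every $R\in\cR(\mu)$, we have \ $P(R)=z(\la/\mu)\,V(R)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a partition and let $s\ge0$. Row $i$ of $\overline\kappa$ is
$Q(a_i)\setminus Q(b_i)$, where $a_i=(i,\kappa_i+1)$ and
$b_i=(i+1,\kappa_i+1)$. If $\kappa_i=\kappa_{i+1}$, then $b_i=a_{i+1}$.
Otherwise $a_{i+1}$ is addable, and $b_i=u+1$ for the removable cell
$u=(i,\kappa_i)$. Together with $a_1$, this accounts for all addable and
removable cells. Hence
\begin{equation}\label{eq:corners}
z(\overline\kappa+s)\ =\ \prod_{i\ge1}\frac{p(a_i+s)}{p(b_i+s)}
\ =\ \frac{\prod_{u\in\Add(\kappa)}p(u+s)}
{\prod_{u\in\Rem(\kappa)}p(u+s+1)}\,.
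\end{equation}
Take $\kappa=R_r$, and divide this identity for $s=r$ by the one for
$s=r+1$. By~\eqref{eq:eta}, each $p$ on the right becomes an~$\eta$.
Multiply over $r\ge0$ and shift the denominators by one step, using
$z(\overline{R_{-1}})=z(\la)$:
\[
\frac{P(R)}{V(R)}
\ =\ \prod_{r\ge0}\frac{z(\overline{R_r}+r)}{z(\overline{R_r}+r+1)}
\ =\ z(\la)\prod_{r\ge0}
\frac{z(\overline{R_r}+r)}{z(\overline{R_{r-1}}+r)}\,.
\]
The set $\overline{R_{r-1}}+r$ is the disjoint union of $\overline{R_r}+r$
and the cells $u+r$ with $R(u)=r$. Each such cell lies in $\la$ and has the
same content as~$u$. So the last product equals $1/z(\mu)$.
\end{proof}

\begin{ex}\label{ex:444}
Let $\la=444$ and $\mu=21$. Below are a tableau $R$, its diagram $D(R)$
(shaded) with the peaks $\wedge$ and the valleys $\vee$ that lie in~$\la$,
and the hook lengths:
\[
\ytableausetup{centertableaux,boxsize=1.3em}
\begin{ytableau} 0&1\\ 0 \end{ytableau}
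\qquad\qquad
\begin{ytableau}
*(lightgray) & \wedge & & \\
*(lightgray) & & *(lightgray) & \wedge\\
\wedge & \vee & \wedge & \vee
\end{ytableau}
\qquad\qquad
\begin{ytableau} 6&5&4&3\\ 5&4&3&2\\ 4&3&2&1 \end{ytableau}
\]
Here $R_0=11$, and $R_r=21$ for $r\ge1$. Comparing degrees in
Lemma~\ref{l:hook} gives
\[
(5+2+4+2)-(3+1)\ =\ 9\ =\ |\la/\mu|.
\]
For $\mu=\emp$ there are no valleys and the peaks form the main diagonal, so
the lemma is the decomposition of $\la$ mentioned in the foreword.
\end{ex}

\subsection{Pieri rule}
For $S\in\cS(\mu)$, define
\[
w(S):=\prod_{u\in\mu}\ \prod_{r\in S(u)}\bigl(\eta(u+r)-1\bigr),
\qquad
G(\mu):=\sum_{S\in\cS(\mu)}w(S).
\]
Let $\mu^+$ be the set of partitions $\nu\subseteq\la$ obtained from $\mu$
by adding a subset of $\Add(\mu)$. The subset may be empty, so
$\mu\in\mu^+$.

\begin{prop}[Pieri rule]\label{p:pieri}
For every $\mu\subseteq\la$, we have:
\begin{equation}\label{eq:pieri}
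z(\la/\mu)\,G(\mu)\ =\ \sum_{\nu\in\mu^+}G(\nu).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{l:hook}, it suffices to show that
\begin{equation}\label{eq:two}
G(\mu)=\sum_{R\in\cR(\mu)}w(R)\,V(R)
\qquad\text{and}\qquad
\sum_{\nu\in\mu^+}G(\nu)=\sum_{R\in\cR(\mu)}w(R)\,P(R).
\end{equation}
In both cases we build tableaux from $R$ by inserting extra entries. An
optional entry marking a cell $x\in\la$ contributes the factor
$1+(\eta(x)-1)=\eta(x)$. An entry marking a cell $x\notin\la$ is forbidden
by~(S2), and contributes $1=\eta(x)$ as well.

\smallskip
\emph{Smallest entries.} Sort the tableaux $S\in\cS(\mu)$ according to
$R(u):=\min S(u)$, which defines an element of $\cR(\mu)$. Given~$R$,
condition~(S1) reads $\max S(u)\le R(v)$ for $u<v$, so it restricts each
extra entry separately. It allows an extra entry $r+1$ in the cell $u$
exactly when $R(u)\le r$ and $R(v)>r$ for all $v>u$ in~$\mu$. This says that
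$u\in\Rem(R_r)$. Thus the tableaux with given $R$ have total weight
$w(R)\,V(R)$.

\smallskip
\emph{Largest entries.} Sort the tableaux $S\in\cS(\nu)$, for all
$\nu\in\mu^+$ at once, according to $R(u):=\max S(u)$ for $u\in\mu$. Again
$R\in\cR(\mu)$. An extra entry $r$ now sits either in a cell $u\in\mu$ with
$R(u)>r$, or in a cell $u\in\Add(\mu)$. The shape $\nu$ is determined by
the cells that receive entries. If $v<u$ in $\nu$, then $v\in\mu$. So (S1)
reads $R(v)\le\min S(u)$, and again it restricts each extra entry
separately. It allows an extra entry $r$ in the cell $u$ exactly when
$u\notin R_r$ and every $v<u$ lies in~$R_r$. (Since $R_r\subseteq\mu$, such
a cell $u$ is automatically of one of the two kinds above.) This says that
$u\in\Add(R_r)$. Thus the tableaux with given $R$ have total weight
$w(R)\,P(R)$.
\end{proof}

\subsection{Multivariate formulas}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:content}]
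Denote the left and right sides of~\eqref{eq:z} by $L(\mu)$ and $F(\mu)$.
We have $L(\la)=F(\la)=1$. By Lemma~\ref{l:encode},
\[
F(\mu)\ =\ G(\mu)\,\prod_{u\in\la}\frac1{\eta(u)-1}\,.
\]
Hence for $\mu\neq\la$, the Pieri rule~\eqref{eq:pieri} gives
\[
F(\mu)\ =\ \frac1{z(\la/\mu)-1}\ \sum_{\nu\in\mu^+,\ \nu\ne\mu}F(\nu).
\]
The same recurrence holds for~$L$. Indeed, for $T\in\SIT(\la/\mu)$ the
factor with $k=1$ is $1/(z(\la/\mu)-1)$. The cells with entry~$1$ form
$\nu/\mu$ for an arbitrary $\nu\in\mu^+$ other than~$\mu$, and the remaining
entries, lowered by~$1$, form an arbitrary element of $\SIT(\la/\nu)$. So
$L=F$ by induction on $|\la/\mu|$. This proves Theorem~\ref{t:content}, and
Theorem~\ref{t:main} follows by~\S\ref{ss:Young-change}.
\end{proof}

\begin{rem}
Setting $y_i=i$ in~\eqref{eq:main} gives the formula (K-NHLF)
of~\cite[Thm.~1.4]{MPP4}. Setting all $z_c=1/q$ in~\eqref{eq:z} gives its
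$q$-version~\cite[Thm.~1.5]{MPP4}. The formulas of~\cite{MPP4} for straight
shapes with these weights are the case $\mu=\emp$.

Finally, put $z_c=e^{\varepsilon x_c}$ in~\eqref{eq:z}, multiply by
$\varepsilon^{|\la/\mu|}$, and let $\varepsilon\to0$. Only the terms with
$m(T)=|\la/\mu|$ and with $|D|=|\mu|$ survive, that is, standard Young
tableaux and ordinary excited diagrams. The limit is the multivariate
formula of~\cite{GKMK,PP}, and $x_c=1$ gives~\eqref{eq:NHLF}.
\end{rem}

\section{Final remarks and open problems}\label{s:finrem}

\subsection{}\label{ss:finrem-credit}
Several ingredients of the proof come from earlier work.
Lemma~\ref{l:encode} is the correspondence between generalized excited
diagrams and flagged set-valued tableaux; see~\cite[\S6]{Kre},
\cite[\S5]{KMY2} and~\cite{GK}. We have written it in the displacement
coordinates that Konvalinka~\cite[\S4]{Kon} uses for ordinary excited
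diagrams.

Sorting set-valued tableaux of one shape by their extreme entries is also
known, cf.~\cite{KMY1}. Sorting by smallest entries gives Weigandt's marked
elbows~\cite[Thm.~1.6]{Wei}, which correspond to our valleys, and the first
formula in~\eqref{eq:two} is of this type. Sorting by largest entries gives
the decomposition of Naruse and Okada~\cite[Prop.~3.13]{NO} in terms of the
\emph{excited peaks} of~\cite{MPP1}. These are our peaks $u+r$ with
$u\in\mu$. The second formula in~\eqref{eq:two} treats all shapes in $\mu^+$
together, which brings in the remaining peaks.

Geometrically, peaks and valleys are the corners of Kreiman's
nonintersecting paths~\cite{Kre} in the complement of $D(R)$.
Equation~\eqref{eq:corners} is the usual inclusion--exclusion for a monomial
ideal in two variables, see~\cite[\S3.1]{MiS}.

\subsection{}
As a statement, Proposition~\ref{p:pieri} is not new. It is McNamara's Pieri
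rule~\cite[Prop.~4.8]{McN}, evaluated as in~\cite[\S6]{MPP4}. The passage
from a Pieri rule to a sum over tableaux goes back to Molev and
Sagan~\cite{MoS}; see~\cite[\S3]{PP} for a general account.

\subsection{}\label{ss:finrem-NO}
The left side of~\eqref{eq:z} is the generating function of all increasing
tableaux of shape $\la/\mu$ in the variables $1/z_c$. By Stanley's
reciprocity for $P$-partitions~\cite[\S3.15]{St} and
by~\cite[Prop.~3.13]{NO}, Theorem~\ref{t:content} is equivalent to the Young
diagram case of the formula~\cite[Thm.~1.2]{NO} for reverse plane
partitions. The one-variable case of that formula
is~\cite[Cor.~6.17]{MPP1}.

Naruse and Okada treat all $d$-complete posets, which we do not. Is there an
equally short proof of an analogue of Lemma~\ref{l:hook} in that generality?

\subsection{}
Morales, Pak and Panova asked in~\cite[\S7.9]{MPP4} for direct combinatorial
proofs of their formulas, and suggested Konvalinka's recursive approach for
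skew shapes. Our argument is such a recursive proof, with double counting in
place of bumping. It is not a bijection. In particular, it leaves open their
problem~\cite[\S7.13]{MPP4} of sampling increasing tableaux efficiently
with these weights.

\end{document}
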